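\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[textwidth=14.5cm,hcentering]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Crs}{\mathbf{Crs}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ls}{L^{\mathrm{str}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
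\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Free}{Free}

\title{Descent along the strictification of higher categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the strictification functor from $(\infty,1)$-categories to strict $\omega$-categories with invertible cells above dimension one is comonadic. An $(\infty,1)$-category is thus the same thing as such a strict $\omega$-category together with a descent datum. The analogous theorem holds for algebras over any multi-sorted algebraic theory, with no connectivity, nilpotence or finiteness hypothesis. The bound on the dimension is optimal. Strictification does not detect the equivalences of $(\infty,2)$-categories, and it cannot distinguish a certain non-contractible $(\infty,3)$-category from a point.
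\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distance between weak higher categories and strict ones. In dimension two the difference is harmless, since every bicategory is equivalent to a $2$-category. In dimension three it is not: no strict $3$-groupoid realizes the $3$-type of the $2$-sphere \cite[Section 2.7]{Simpson}. Caviglia and Horel \cite{CH} proved that the difference disappears if the invertible cells are allowed to remain weak: $(\infty,n)$-categories have the same homotopy theory as strict $n$-categories internal to Kan complexes. It remains to understand what happens when the invertible cells are made strict as well. One then obtains only an approximation, the strictification, and the question is whether the original object can be reconstructed from it.

Informally, our answer is that nothing is lost as long as all cells of dimension at least $2$ are invertible, and that a single non-invertible $2$-cell can be enough to lose information. For the purpose of reconstruction, the difficulty therefore lies in the non-invertible cells, whereas in \cite{CH} it lies in the invertible ones.

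To be precise, call a strict $\omega$-category an \textbf{$(\omega,n)$-category} if its cells of dimension greater than $n$ are invertible. Such an object $Y$ has an underlying $(\infty,n)$-category $GY$. Once the equivalences of $(\omega,n)$-categories are inverted, the \textbf{strictification} functor $F$ is defined as the left adjoint of $G$. For every $X$, the object $FX$ is a coalgebra over the comonad $FG$, in the $\infty$-categorical sense, and this structure is the descent datum mentioned in the abstract. One says that $F$ is \textbf{comonadic} if the resulting functor to the $\infty$-category of coalgebras is an equivalence. A comonadic functor is in particular conservative.

Our main result settles the question for every $n$.

\begin{theo*}[\ref{theo:categories}, \ref{theo:two}, \ref{theo:three}]
For $n\leq 1$, the strictification of $(\infty,n)$-categories is comonadic. For $n\geq 2$, there is a functor $C\to D$ of $(\infty,2)$-categories which is not an equivalence, but which induces an equivalence $\Map(D,GY)\to\Map(C,GY)$ for every $(\omega,n)$-category $Y$. For $n\geq 3$, there is such a functor of $(\infty,3)$-categories in which $C$ is a point.
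\end{theo*}

The positive half is deduced from a general statement.

\begin{theo*}[\ref{theo:main}]
Let $\TT$ be a multi-sorted algebraic theory. The strictification functor from simplicial $\TT$-algebras to $\TT$-algebras in strict $\omega$-groupoids is comonadic.
\end{theo*}

The case $n=0$ is due to Strong \cite{Strong0}. It extends the theorem of Blomquist and Harper \cite{BH} that integral chains are comonadic on simply connected spaces. For connected algebras over operads in spectra, a similar theorem was proved by Ching and Harper \cite{ChH}. In \cite{Strong1}, Strong constructed the strictification of $(\infty,1)$-categories, conjectured that it is conservative and proved this in special cases. Conservativity is the easier part of our theorem. It is a homological Whitehead theorem, close to those of Baues \cite{Baues} and to the obstruction theory of Harpaz, Nuiten and Prasma \cite{HNP}. The harder part is that all coalgebras, and all maps between them, can be realized.

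As in \cite{BH,ChH}, the proof rests on a vanishing line for the cobar construction. Those papers obtain it from cubical Blakers--Massey theorems. We work instead over the fundamental groupoid of an algebra, where strictification becomes linear. This reduces the problem to estimates on cosimplicial simply connected spaces, which we prove using the cross-effects of Dold and Puppe \cite{DP}. The counterexample in dimension $2$ is a variant of Quillen's plus construction, applied to a braid group. We do not attempt to describe all the functors that strictification inverts when $n\geq 2$.

The counterexamples in Section \ref{sec:higher} can be read independently of the rest. For the positive results, it is best to start with Sections \ref{sec:setup} and \ref{sec:descent}, and to consult Sections \ref{sec:cosimplicial} and \ref{sec:linear} when they are used.

\section{A few facts on cosimplicial spaces}\label{sec:cosimplicial}

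Let $m\in\mathbb N\cup\{\infty\}$. An \textbf{$m$-cosimplicial object} is a functor on the full subcategory of $\Delta$ spanned by the $[s]$ with $s\leq m$. We denote its homotopy limit by $\Tot$, and we omit $m$ when it is infinite. All cosimplicial degrees below are understood to be at most $m$.

If $A$ is such an object in an abelian category, let $N^sA\subset A^s$ be the intersection of the kernels of the $s$ codegeneracies. The Dold--Kan correspondence gives a decomposition
\[
A^s=\bigoplus_{I\subset\{1,\dots,s\}}A_I,\qquad A_I\cong N^{|I|}A,
\]
in which the $i$-th codegeneracy is the projection killing the summands with $i\in I$. In particular $N^s$ is exact and commutes with additive functors. If $P\colon\Ab\to\Ab$ is any functor with $P(0)=0$, expanding $P(A^s)$ in cross-effects gives
\begin{equation}\label{eq:cross}
N^sP(A)=\bigoplus \mathrm{cr}_dP(A_{I_1},\dots,A_{I_d}).
\end{equation}
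The sum is over the non-empty sets $\{I_1,\dots,I_d\}$ of subsets which cover $\{1,\dots,s\}$. Likewise, if $P$ is biadditive, then
\begin{equation}\label{eq:biadd}
N^sP(A,A')=\bigoplus_{I\cup I'=\{1,\dots,s\}}P(A_I,A'_{I'}).
\end{equation}

\begin{defi}
A graded $m$-cosimplicial object $A_*$ of an abelian category has \textbf{order at least $r$} if $N^sA_t=0$ whenever $2t<3(s+r)$. An $m$-cosimplicial space $Z$ is \textbf{admissible} if each $Z^s$ is simply connected and $\pi_*Z$ has order at least $1$.
\end{defi}

No base points are needed here, since the spaces are simply connected. We write $P_nZ$ for the Postnikov sections of $Z$ and $C_*Z$ for its integral chains.

\begin{prop}\label{prop:hurewicz}
Let $Z$ be an admissible $m$-cosimplicial space. The Hurewicz map $N^s\pi_tZ\to N^s\widetilde H_tZ$ is surjective if $2t<3(s+2)$, and bijective if $2(t+1)<3(s+2)$. In particular, $\widetilde H_*Z$ has order at least $1$.
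\end{prop}

\begin{proof}
Suppose first that $Z=K(A,n)$ with $n\geq 2$. Since $H_nZ=A$ and $H_{n+1}Z=0$, it suffices to show that $N^sH_tZ\neq 0$ and $t\geq n+2$ imply $2t\geq 3(s+2)$. The $d$-th cross-effect of $H_t(K(-,n))$ is the reduced homology of a $d$-fold smash product of spaces $K(-,n)$, so it vanishes if $t<dn$. By \eqref{eq:cross}, there is a covering $I_1,\dots,I_d$ with $dn\leq t$ and $3(|I_k|+1)\leq 2n$ for all $k$. Summing over $k$ gives $3(s+d)\leq 2dn$. If $d\geq 2$, we get $3(s+2)\leq 2t$. If $d=1$, we get $3(s+2)\leq 2n+3\leq 2t$.

Now we prove the statement for $P_nZ$ by induction on $n$. This suffices, since $Z\to P_nZ$ is an isomorphism on homotopy and homology in degrees at most $n$. The Serre spectral sequence of $P_nZ\to P_{n-1}Z$ is a spectral sequence of $m$-cosimplicial groups. Its term $E^2_{pq}$, for $p,q>0$, is an extension of
\[
\mathrm{Tor}\bigl(\widetilde H_{p-1}P_{n-1}Z,\ \widetilde H_qK(\pi_nZ,n)\bigr)\quad\text{by}\quad \widetilde H_pP_{n-1}Z\otimes \widetilde H_qK(\pi_nZ,n).
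\]
The reduced homologies of the base and of the fiber have order at least $1$. So \eqref{eq:biadd} shows that $N^sE^2_{pq}=0$ if $p,q>0$ and $2(p+q)<3(s+2)$.

Fix $s$, and let $t_0$ be the largest integer with $2t_0<3(s+2)$. After applying the exact functor $N^s$, the spectral sequence yields the Serre exact sequence
\[
N^s\widetilde H_{t_0}K(\pi_nZ,n)\to N^s\widetilde H_{t_0}P_nZ\to N^s\widetilde H_{t_0}P_{n-1}Z\to N^s\widetilde H_{t_0-1}K(\pi_nZ,n)\to\cdots.
\]
It receives the Hurewicz map from $N^s$ of the homotopy exact sequence. For the base and the fiber, this map is surjective in degrees $\leq t_0$ and bijective in degrees $<t_0$. By the five lemma, the same holds for $P_nZ$.
\end{proof}

In the next lemma, a module category means the category of modules over a ring with several objects, and $D(-)$ denotes the derived $\infty$-category.

\begin{lemm}\label{lemm:tot}
Let $\mathbf M$ and $\mathbf M'$ be module categories, and let $\Psi\colon D(\mathbf M)\to D(\mathbf M')$ be an exact functor preserving connective objects. Let $M$ be a cosimplicial object of $D(\mathbf M)$ whose homology has order at least $r$, for some $r$. Then $\Psi(\Tot M)\to\Tot\Psi M$ is an equivalence.
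\end{lemm}

\begin{proof}
The fiber of $\Tot_sM\to\Tot_{s-1}M$ has homology $N^sH_{*+s}M$, which lies in degrees at least $(s+3r)/2$. The functor $\Psi$ preserves the finite limits $\Tot_s$ and these bounds. Since products are exact in module categories, the connectivities of $\Psi(\Tot M)\to\Psi(\Tot_sM)$ and of $\Tot\Psi M\to\Tot_s\Psi M$ both tend to infinity with $s$.
\end{proof}

The following is a special case of the convergence theorems of Bousfield \cite{Bousfield}. We include a proof.

\begin{prop}\label{prop:convergence}
Let $Z$ be an admissible $m$-cosimplicial space. Then $\Tot Z$ is simply connected. If $m=\infty$, the map $C_*(\Tot Z)\to\Tot C_*Z$ is an equivalence.
\end{prop}

\begin{proof}
If $K(A,n)$ is admissible, then $N^sA=0$ for $s>2n/3-1$. So the groups $\pi_i\Tot K(A,n)=H^{n-i}(N^*A)$ vanish for $i<n/3+1$. Since the $Z^s$ are simply connected, there are functorial fiber sequences
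\begin{equation}\label{eq:postnikov}
P_nZ\to P_{n-1}Z\to K(\pi_nZ,n+1).
\end{equation}
It follows that $\Tot Z$ is simply connected, and that the connectivity of $\Tot Z\to\Tot P_nZ$ tends to infinity with $n$.

Let $m=\infty$, and call an admissible $Z$ \emph{good} if $C_*(\Tot Z)\simeq\Tot C_*Z$. A product of two good objects is good. Indeed, the totalization of $C_*Z\otimes C_*Z'$ can be computed one variable at a time, and Lemma \ref{lemm:tot} applies at each step by Proposition \ref{prop:hurewicz}.

Next, let $Z\to E\to P$ be a fiber sequence of admissible objects, with $P$ pointed and with $E$ and $P$ good. For a fiber sequence of spaces with simply connected base, the Eilenberg--Moore theorem \cite{Dwyer} identifies the chains on the fiber with the totalization of $[k]\mapsto C_*(E\times P^k)$. We apply this in each cosimplicial degree, and also to $\Tot Z\to\Tot E\to\Tot P$. Exchanging the two totalizations shows that $Z$ is good.

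We claim that every admissible $K(A,n)$ is good. We argue by induction on the largest $\ell$ with $N^\ell A\neq 0$. If $\ell=0$, the object is constant. Otherwise, let $A'$ be the quotient of the cochain complex $N^*A$ by its term of degree $\ell$. Let $D$ be the complex $\id\colon N^\ell A\to N^\ell A$ in degrees $\ell-1$ and $\ell$, and let $A''$ be $N^\ell A$ placed in degree $\ell-1$. There is a short exact sequence of complexes
\[
0\to N^*A\to A'\oplus D\to A''\to 0,
\]
given in degree $\ell-1$ by $x\mapsto(x,dx)$ and $(x,y)\mapsto y-dx$. It gives a fiber sequence of admissible objects
\[
K(A,n)\to K(A',n)\times K(D,n)\to K(A'',n).
\]
The object $K(D,n)$ is good because it is cosimplicially homotopy equivalent to a point. The claim follows.

By \eqref{eq:postnikov}, each $P_nZ$ is good. Let $M$ be the fiber of $C_*Z\to C_*P_nZ$. If $N^sH_tM\neq 0$, then $t>n$, and $3(s+1)\leq 2(t+1)$ by Proposition \ref{prop:hurewicz}. Hence $t-s>n/3$, and the connectivity of $\Tot M$ tends to infinity with $n$. Therefore $Z$ is good.
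\end{proof}

\section{The setup}\label{sec:setup}

We identify strict $\omega$-groupoids with crossed complexes, for which our reference is \cite{BHS}. A crossed complex $Y$ consists of:
\begin{itemize}
\item a groupoid $Y_1$ with set of objects $Y_0$;
\item a crossed module $\partial\colon Y_2\to Y_1$;
\item modules $Y_k$, for $k\geq 3$, over the fundamental groupoid $\Pi_1Y=Y_1/\partial Y_2$, with equivariant differentials $\partial\colon Y_k\to Y_{k-1}$ of square zero.
\end{itemize}
Products in the category $\Crs$ of crossed complexes are computed degreewise.

The nerve $G\colon\Crs\to\sSet$ is right adjoint to the fundamental crossed complex functor. The simplicial set $GY$ is a Kan complex with vertices $Y_0$, edges $Y_1$ and fundamental groupoid $\Pi_1Y$. Its higher homotopy groups are the homology groups of $Y$. On groupoids, $G$ is the usual nerve.

In the model structure of Brown and Golasi\'nski \cite{BG}, weak equivalences and fibrations are detected by $G$. Explicitly, a fibration is a map which is a fibration of groupoids in degree $1$ and is surjective at each base point in degrees $\geq2$. Every object is fibrant, and there is a product-preserving path object functor. For $k\geq 3$, the $k$-th generating cofibration adds an element of degree $k$ whose boundary is a given cycle.

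Fix a \textbf{multi-sorted algebraic theory}, that is, a small category $\TT$ with finite coproducts. A $\TT$-algebra in a category $\mathbf C$ is a functor $\TT\op\to\mathbf C$ preserving finite products. By Quillen's path object argument \cite[II.4]{Quillen}, the categories $\Alg_\TT(\sSet)$ and $\Alg_\TT(\Crs)$ have combinatorial model structures with objectwise weak equivalences and fibrations. The nerve induces a Quillen adjunction between them. We denote the derived adjunction by
\[
F\colon\A\rightleftarrows\Str\colon G,
\]
and we put $T=GF$, with unit $\eta$. The functor $G$ is conservative. By the theorem of Badzioch and Bergner, in the form of \cite[Corollary 5.5.9.3]{HTT}, $\A$ is the $\infty$-category of presheaves of spaces on $\TT$ which preserve finite products.

\begin{lemm}\label{lemm:low}
For every $X\in\A$, the map $\eta\colon X\to TX$ is objectwise an equivalence on fundamental groupoids and a surjection on $\pi_2$.
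\end{lemm}

\begin{proof}
Represent $X$ by a cofibrant simplicial algebra, and let $Y=FX$. Maps from $X$ to the nerve of an algebra in groupoids correspond both to maps out of $\Pi_1X$ and to maps out of $\Pi_1Y$. Hence $\Pi_1X\cong\Pi_1Y$.

Let $S\to X$ be the $1$-skeleton of $X$, formed in simplicial algebras. Let $P$ be the free algebra in groupoids on the reflexive graph $X_1\rightrightarrows X_0$. A map $S\to GY'$ is the same as a map from this graph to the groupoid $Y'_1$. So $FS=P$, with trivial terms in degrees $\geq 2$, and $\Pi_1S=P$. The functor $Y'\mapsto Y'_1$ has a right adjoint, which puts the vertex groups in degree $2$. The nerve of this right adjoint is the $1$-coskeleton of the underlying graph, and it follows that $Y_1=P$ too.

At each base point, the unit therefore gives a map of exact sequences
\[
\begin{CD}
\pi_2X@>>>\pi_2(X,S)@>>>\pi_1S\\
@VVV @VVV @VV{\cong}V\\
\pi_2GY@>>>\pi_2(GY,GP)@>>>\pi_1GP.
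\end{CD}
\]
Here $\pi_2(GY,GP)=Y_2/\partial Y_3$, and the lower left map is injective. It suffices to prove that the middle vertical map is surjective.

The image of this map is stable under the action of $Y_1=\Pi_1S$ and under the operations of $\TT$. Replacing $Y_2$ by the preimage of this image thus defines a subalgebra $Y'\subset Y$. Every $2$-simplex of $X$ has its boundary in $S$, so the unit $X\to GY$ factors through $GY'$. By the universal property of $Y$, we have $Y'=Y$.
\end{proof}

Now let $B$ be a $\TT$-algebra in groupoids. We regard it as an object of both $\A$ and $\Str$. Let $\J$ be its category of elements, that is, the category fibered in groupoids over $\TT$ which is classified by $B$. Its objects are the pairs $j=(\theta,b)$, with $\theta\in\TT$ and $b$ an object of $B(\theta)$. It has finite coproducts.

For $X\in\A_{/B}$, let $X_j$ be the homotopy fiber of $X(\theta)\to B(\theta)$ over $b$. The assignment $j\mapsto X_j$ identifies $\A_{/B}$ with the $\infty$-category of presheaves on $\J$ which preserve finite products.

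\begin{defi}
A \textbf{$B$-module} is a functor $\J\op\to\Ab$ which preserves finite products. We write $\Mod B$ for the category of $B$-modules. We write $\A_B\subset\A_{/B}$ for the full subcategory of the objects $X$ such that every $X_j$ is simply connected. Finally, $\Str_B\subset\Str_{/B}$ is the preimage of $\A_B$ under $G$.
\end{defi}

The category $\Mod B$ is a module category. It is closed under limits, colimits and extensions in $\Fun(\J\op,\Ab)$. An object of $\A_B$ is an algebra together with an identification of its fundamental groupoid with $B$. For $t\geq 2$, it has homotopy modules $\pi_tX\colon j\mapsto\pi_t(X_j)$. By Lemma \ref{lemm:low}, the functors $F$ and $G$ induce an adjunction between $\A_B$ and $\Str_B$.

\section{Linearization}\label{sec:linear}

In this section we show that the functor $T$ on $\A_B$ is linear relative to its value at $B$.

Let $M$ be a non-negatively graded chain complex of $B$-modules. We define an algebra $\Lambda M$ in crossed complexes over $B$. The objects of $\Lambda M(\theta)$ are the pairs $(b,x)$ with $x\in M_0(\theta,b)$. Its arrows are the
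\[
(\beta,u)\colon(b,x)\to(b',\beta x+\partial u),\qquad \beta\colon b\to b',\quad u\in M_1(\theta,b').
\]
Its group of degree $k\geq 2$ at $(b,x)$ is $M_k(\theta,b)$. The differentials are induced by those of $M$, and $(\beta,u)$ acts through $\beta$. The nerve of $\Lambda M(\theta)$ is the bundle over the nerve of $B(\theta)$ associated with the Dold--Kan spaces of the complexes $M(\theta,b)$.

The functor $\Lambda$ preserves limits, filtered colimits, fibrations and weak equivalences. So it is right Quillen, and we obtain an adjunction
\[
\Ls\colon\Str_{/B}\rightleftarrows D_{\geq 0}(\Mod B)\colon\Lambda .
\]
By the description of the nerve, $G\Lambda M$ is the presheaf $j\mapsto\Omega^\infty M(j)$. We denote this presheaf by $\Omega^\infty M$.

\begin{lemm}\label{lemm:strict}
For $Y\in\Str_B$, the following square of unit maps is cartesian:
\[
\begin{CD}
Y@>>>\Lambda\Ls Y\\
@VVV @VVV\\
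B@>>>\Lambda\Ls B.
\end{CD}
\]
\end{lemm}

\begin{proof}
Represent the object by a fibration $Y\to B$ with $Y$ cofibrant. The map $\Pi_1Y\to B$ is objectwise an equivalence, so it identifies $B$-modules with $\Pi_1Y$-modules.

Since products of crossed complexes are degreewise, the algebra structure makes each $Y_k$ with $k\geq 3$ into a module, and likewise the kernel of $\partial$ on $Y_2$. A morphism of algebras out of $Y$ consists of a morphism in degrees $\leq 2$ and of module maps in degrees $\geq 3$, compatible with $\partial$. Consequently, attaching to $Y$ a free cell of dimension $k\geq 3$ adds a free module on one generator to $Y_k$, and it changes nothing in the other degrees.

Attach such cells, in increasing dimension, to kill the homotopy groups of $Y$ in degrees $\geq2$. This factors $Y\to B$ as a cofibration $Y\to Y'$ followed by a weak equivalence $Y'\to B$. We have $Y'_k=Y_k$ for $k\leq 2$ and $Y'_k=Y_k\oplus Q_k$ for $k\geq 3$, where $Q_k$ is the free module on the $k$-cells.

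The quotients $Q_k$ form a chain complex $Q$, and the projections define a map $Y'\to\Lambda Q$ over $B$. This map is a fibration, and its pullback along the zero section $B\to\Lambda Q$ is $Y$.

On the other hand, $\Ls$ takes the attachment of a $k$-cell to the attachment of a free generator of degree $k$. So the adjoint map $\Ls Y'\to Q$ is surjective with kernel $\Ls Y$. Thus $\Lambda\Ls Y'\to\Lambda Q$ is also a fibration, and its pullback along the zero section is $\Lambda\Ls Y$.

Both pullbacks are homotopy pullbacks, since all objects are fibrant. Hence $Y$ is the homotopy pullback of $Y'\to\Lambda\Ls Y'\leftarrow\Lambda\Ls Y$.
\end{proof}

We put $L=\Ls F$. This is the left adjoint of $\Omega^\infty\colon D_{\geq0}(\Mod B)\to\A_{/B}$, in other words Quillen's homology functor. Apply Lemma \ref{lemm:strict} to $FX$ and to $FB$, and then apply $G$. We obtain the following.

\begin{coro}\label{coro:linear}
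For $X\in\A_B$, there is a natural equivalence $TX\simeq TB\times_{\Omega^\infty LB}\Omega^\infty LX$.
\end{coro}

The functor $L$ can be computed from the chains on the spaces $X_j$. The inclusion of modules induces a $t$-exact functor
\[
D(\Mod B)\to D(\Fun(\J\op,\Ab))=\Fun(\J\op,D(\Z))
\]
which preserves limits and colimits. Let $\Phi$ be its left adjoint. It preserves connective objects. For $A\colon\J\op\to\Ab$, we write $\Phi_pA=H_p(\Phi A)$. The functors $\Phi_p$ are additive, and $\Phi_0$ is right exact.

Let $CX$ be the diagram $j\mapsto C_*(X_j)$. Comparing right adjoints, we see that $LX=\Phi(CX)$. If $\widetilde CX$ denotes the diagram of reduced chains, the fiber of $LX\to LB$ is therefore
\[
\widetilde LX=\Phi(\widetilde CX).
\]
For $X\in\A_B$, it has homology in degrees $\geq2$. Corollary \ref{coro:linear} gives a natural long exact sequence of modules
\begin{equation}\label{eq:les}
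\cdots\to\pi_{t+1}TB\to H_t\widetilde LX\to\pi_tTX\to\pi_tTB\to\cdots\qquad(t\geq 2).
\end{equation}
The map $\eta\colon\pi_tX\to\pi_tTX$ factors through a map $h\colon\pi_tX\to H_t\widetilde LX$. Since $X\to TX\to\Omega^\infty LX$ is the unit of the adjunction $(L,\Omega^\infty)$, the map $h$ is the Hurewicz map of the spaces $X_j$ followed by the unit of $\Phi$.

\begin{lemm}\label{lemm:phi}
If $M$ is a $B$-module, then $\Phi_0M=M$ and $\Phi_1M=0$.
\end{lemm}

\begin{proof}
Let $I$ be an injective object of $\Mod B$. By adjunction, $\Hom(\Phi_pM,I)=\mathrm{Ext}^p(M,I)$, where the right-hand side is computed in $\Fun(\J\op,\Ab)$. Modules form a full subcategory which is closed under extensions. So this group is $\Hom_{\Mod B}(M,I)$ for $p=0$, and it is zero for $p=1$. We conclude because $\Mod B$ has enough injectives.
\end{proof}

\begin{prop}\label{prop:conservative}
The functor $F\colon\A\to\Str$ is conservative.
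\end{prop}

\begin{proof}
Let $f\colon X\to X'$ be such that $Ff$ is an equivalence. By Lemma \ref{lemm:low}, we may regard $f$ as a map in $\A_B$, where $B=\Pi_1X'$. Then $Lf$ is an equivalence.

Suppose that $f$ is not an equivalence, and let $t\geq 2$ be minimal such that the module $M\colon j\mapsto\pi_t(X'_j,X_j)$ is non-zero. By the relative Hurewicz theorem, the cofiber of $Cf$ is $t$-connective with $H_t=M$. The cofiber of $Lf$ then has $H_t=\Phi_0M=M$, a contradiction.
\end{proof}

\section{The descent theorem}\label{sec:descent}

We call an $m$-cosimplicial object $X$ of $\A_B$ \textbf{admissible} if every $X_j$ is admissible. Equivalently, whenever $t\geq2$ and $2t<3(s+1)$, the codegeneracies are jointly injective on $\pi_t(X^s(\theta),x)$ for all $\theta$ and $x$.

\begin{prop}\label{prop:surjective}
Let $X$ be an admissible $m$-cosimplicial object of $\A_B$. If $t\geq2$ and $2t<3(s+2)$, then $\eta\colon N^s\pi_tX\to N^s\pi_tTX$ is surjective. In particular, $TX$ is admissible.
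\end{prop}

\begin{proof}
If $s=0$, then $t=2$, and this is Lemma \ref{lemm:low}. Let $s\geq 1$. The functor $N^s$ kills constant objects, so \eqref{eq:les} gives $N^sH_t\widetilde LX\cong N^s\pi_tTX$. We must show that $N^sh$ is surjective in degree $t$.

Let $\widetilde H_q$ be the diagram $j\mapsto\widetilde H_q(X_j)$. The Postnikov filtration of $\widetilde CX$ gives a first quadrant spectral sequence. After applying $N^s$, it reads
\[
E^2_{pq}=\Phi_p(N^s\widetilde H_q)\Longrightarrow N^sH_{p+q}\widetilde LX .
\]
We examine the terms with $p+q=t$, using Proposition \ref{prop:hurewicz} and Lemma \ref{lemm:phi}.
\begin{itemize}
\item If $p\geq 2$, then $2q<3(s+1)$, so $N^s\widetilde H_q=0$.
\item If $p=1$, then $N^s\widetilde H_q\cong N^s\pi_qX$ is a module, so $E^2_{1q}=0$.
\item If $p=0$, then $N^s\pi_tX\to N^s\widetilde H_t$ is surjective. Hence so is
\[
N^s\pi_tX=\Phi_0(N^s\pi_tX)\to E^2_{0t}.
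\]
\end{itemize}
The map $N^sh$ is this last map followed by the edge homomorphism, so it is surjective.
\end{proof}

\begin{prop}\label{prop:commutes}
Let $X$ be an admissible cosimplicial object of $\A_B$. Then $\Tot X$ lies in $\A_B$, and $T(\Tot X)\to\Tot TX$ is an equivalence.
\end{prop}

\begin{proof}
Totalizations in $\A_{/B}$ agree with those in $\A$, and they are computed separately at each $j\in\J$. By Proposition \ref{prop:convergence}, $\Tot X$ lies in $\A_B$ and $\widetilde C(\Tot X)\simeq\Tot\widetilde CX$. The homology of $\widetilde CX$ has order at least $1$, so $\Phi$ preserves this totalization by Lemma \ref{lemm:tot}. Hence $\widetilde L(\Tot X)\simeq\Tot\widetilde LX$, and thus $L(\Tot X)\simeq\Tot LX$. The functor $\Omega^\infty$ preserves this limit, and the result follows from Corollary \ref{coro:linear}.
\end{proof}

We recall the part of the Barr--Beck--Lurie theory that we need (see \cite[Section 4.7.3]{HA}, dualized). Let $F\dashv G$ be an adjunction between complete $\infty$-categories, and let $K$ be the comparison functor to $FG$-coalgebras. A coalgebra $Y$ has a \textbf{cobar construction}, which is a cosimplicial object $X$ with $X^s=G(FG)^sY$. Thus $X^{s+1}=TX^s$. Under this identification, the cofaces $d^i$ and the codegeneracies $\sigma^i$ satisfy
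\begin{equation}\label{eq:cobar}
d^0=\eta,\qquad d^{i+1}=Td^i,\qquad\sigma^{i+1}=T\sigma^i,\qquad\sigma^0\eta=\id .
\end{equation}

The functor $K$ has a right adjoint $Y\mapsto\Tot X$. The cosimplicial object $FX$ is split with limit $Y$, and the counit of the adjunction is the map $F(\Tot X)\to\Tot FX$. If this counit is always an equivalence and $F$ is conservative, then $K$ is an equivalence. When $G$ is conservative, the condition on the counit can be checked after applying $G$.

\begin{lemm}\label{lemm:cobar}
The cobar construction $X$ of any $FG$-coalgebra in $\Str$ is an admissible cosimplicial object of $\A_B$, for some $B$.
\end{lemm}

\begin{proof}
By Lemma \ref{lemm:low} and \eqref{eq:cobar}, every codegeneracy of $X$ induces an equivalence on fundamental groupoids. Hence so does every coface. As $\Delta$ is weakly contractible, the levelwise $1$-truncation of $X$ is constant, with value $B=\Pi_1X^0$. So $X$ lies in $\A_B$.

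We show by induction on $s$ that the restriction of $X$ to degrees $\leq s$ is admissible. There is nothing to prove for $s=0$. Assume the statement for $s$, and let $t\geq 2$ satisfy $2t<3(s+2)$. Let $a\in\pi_tX^{s+1}=\pi_tTX^s$ be killed by all the codegeneracies. By \eqref{eq:cobar}, it is killed by all the $T\sigma^i$, so it belongs to $N^s\pi_tTX$. By Proposition \ref{prop:surjective}, we have $a=\eta(a')$ for some $a'\in\pi_tX^s$. Then $a'=\sigma^0(a)=0$, so $a=0$.
\end{proof}

We now have all the ingredients for the general theorem.

\begin{theo}\label{theo:main}
For every multi-sorted algebraic theory $\TT$, the strictification functor $F\colon\A\to\Str$ is comonadic.
\end{theo}

\begin{proof}
The functor $F$ is conservative by Proposition \ref{prop:conservative}. If $X$ is the cobar construction of a coalgebra, then $T(\Tot X)\simeq\Tot TX$ by Lemma \ref{lemm:cobar} and Proposition \ref{prop:commutes}. Since $G$ is conservative and preserves limits, $F(\Tot X)\simeq\Tot FX$.
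\end{proof}

\section{Applications}

We first list some structures to which Theorem \ref{theo:main} applies directly. We then allow the set of objects to vary, in order to treat $(\infty,1)$-categories. The last subsection shows that the theorem does not extend to higher dimensions.

\subsection{Operads and other algebraic structures}

For the theory of sets, Theorem \ref{theo:main} is the theorem of Strong \cite{Strong0} on $\infty$-groupoids. Monoids, associative rings, commutative rings and Lie algebras are also described by algebraic theories. So are categories, operads and PROPs, once a set of objects or of colors has been fixed. We record the case of operads.

\begin{coro}
Let $O$ be a set. The $\infty$-category of simplicial operads with colors $O$ is comonadic over the $\infty$-category of operads in strict $\omega$-groupoids with colors $O$.
\end{coro}

\subsection{$(\infty,1)$-categories}

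An $(\omega,1)$-category is the same as a category enriched in $\Crs$ for the cartesian product. Applying the nerve to the hom-objects gives a functor $G$ to simplicial categories.

For a set $O$, categories with set of objects $O$ are the algebras over a theory. We denote the associated adjunction by $F_O\colon\A^O\rightleftarrows\Str^O\colon G_O$, and its monad by $T_O$. The functor $G$ commutes with pullback along maps of sets of objects. Hence the point-set functors $F_O$ assemble into a left adjoint $F$ of $G$. This is the strictification functor of \cite{Strong1}.

We give simplicial categories the model structure of Bergner \cite{Bergner}. We give $(\omega,1)$-categories the folk model structure \cite{LMW,AM}, whose weak equivalences are the maps that $G$ sends to Dwyer--Kan equivalences. The functor $G$ also preserves fibrations. Indeed, a folk fibration is a fibration on hom-objects, because the suspension of a trivial cofibration of $\omega$-groupoids is a trivial cofibration. It lifts equivalences, because every equivalence extends to a cofibrant contractible walking equivalence \cite{HLOR}. We thus obtain a derived adjunction between $\Cat_\infty$ and the $\infty$-category of $(\omega,1)$-categories, and we again write $T=GF$.

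The inclusion of simplicial categories with objects $O$ into simplicial categories under $O$ is left Quillen. Its right adjoint takes the full subcategory on the objects labelled by $O$. It therefore identifies $\A^O$ with the full subcategory of $(\Cat_\infty)_{O/}$ spanned by the essentially surjective functors. The forgetful functor $u\colon\A^O\to\Cat_\infty$ is conservative. Since the inclusion preserves cofibrant objects, we have $uT_O\simeq Tu$, compatibly with the units.

\begin{theo}\label{theo:categories}
The strictification functor from $\Cat_\infty$ to the $\infty$-category of $(\omega,1)$-categories is comonadic.
\end{theo}

\begin{proof}
Let $h_2X$ be the $(2,1)$-category obtained from an $\infty$-category $X$ by truncating its mapping spaces to $1$-types. By Lemma \ref{lemm:low}, the unit induces an equivalence $h_2X\simeq h_2TX$.

Let $f\colon X\to X'$ be a functor such that $Ff$ is an equivalence. Then $h_2f$ is an equivalence, so $f$ is essentially surjective. Choosing an essentially surjective map $O\to X$ lifts $f$ to $\A^O$. By Proposition \ref{prop:conservative}, $f$ is an equivalence.

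Now let $X$ be the cobar construction of a coalgebra. As in Lemma \ref{lemm:cobar}, the cosimplicial object $h_2X$ is constant, with value $B$ say. Choose an essentially surjective map $O\to B$ from a set. We say that $X$ is admissible up to degree $m$ if the following holds. For $s\leq m$, $t\geq 2$ and $2t<3(s+1)$, the codegeneracies are jointly injective on $\pi_t$ of the mapping spaces of $X^s$, at all base points.

Suppose that this is the case, for some $m\leq\infty$. For $o\in O$, let $W_o^s$ be the fiber over $o$ of the map $(X^s)^\simeq\to B^\simeq$ between the spaces of objects. It is $2$-connected, and
\[
\pi_{t+1}W_o^s\cong\pi_t(\Map_{X^s}(x,x),\id_x)\qquad(t\geq 2),
\]
where $x$ is an object over $o$. So $W_o$ is an admissible $m$-cosimplicial space. By Proposition \ref{prop:convergence}, $\Tot W_o$ is non-empty and connected. Choosing a point in each $\Tot W_o$ lifts the restriction of $X$ to degrees $\leq m$ to an admissible $m$-cosimplicial object $\widetilde X$ of $\A^O$.

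Proposition \ref{prop:surjective} applies to $\widetilde X$. For finite $m$, the inductive step of Lemma \ref{lemm:cobar} then shows that $X$ is admissible up to degree $m+1$. Hence $X$ is admissible in all degrees, and we may take $m=\infty$.

Since the spaces $\Tot W_o$ are connected, the map $O\to\Tot X$ is essentially surjective. So $u(\Tot\widetilde X)\simeq\Tot X$. The same argument applies to $T_O\widetilde X$, which is admissible by Proposition \ref{prop:surjective}. Using Proposition \ref{prop:commutes}, we find
\[
T(\Tot X)\simeq uT_O(\Tot\widetilde X)\simeq u(\Tot T_O\widetilde X)\simeq\Tot TX .
\]
We conclude as in Theorem \ref{theo:main}.
\end{proof}

In particular, the conservativity conjecture of \cite{Strong1} holds. The statement that the unit of the comparison adjunction is an equivalence takes the following form.

\begin{coro}
Every $\infty$-category $X$ is the limit of the cosimplicial object $[s]\mapsto T^{s+1}X$, whose terms all underlie strict $\omega$-categories. For any two $\infty$-categories $X'$ and $X$, we have
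\[
\Map(X',X)\simeq\Tot\Map\bigl(FX',(FG)^\bullet FX\bigr).
\]
\end{coro}

\subsection{$(\infty,n)$-categories}\label{sec:higher}

Our counterexamples apply to a larger class than that of $(\omega,n)$-categories. Define a \textbf{Kan-enriched $0$-category} to be a Kan complex. Define a \textbf{Kan-enriched $n$-category} to be a category enriched in Kan-enriched $(n-1)$-categories, for the cartesian product. These are the $n$-categories internal to Kan complexes whose cells of dimension less than $n$ form discrete sets.

By induction on $n$, change of enrichment \cite{GH} associates to such an object $Y$ an $(\infty,n)$-category $GY$, and $G$ preserves finite products. An $(\omega,n)$-category gives a Kan-enriched $n$-category by taking the nerves of its $\omega$-groupoids of $n$-cells. This defines the functor $G$ of the introduction.

We use the delooping theorem of Gepner and Haugseng \cite[Section 6.3]{GH}. For $n\geq2$, there is a fully faithful functor $\mathrm B^2$ from $E_2$-monoidal $(\infty,n-2)$-categories to pointed $(\infty,n)$-categories. Its right adjoint $\Omega^2$ sends $(C,c)$ to the endomorphisms of $\id_c$. Hence a map $V\to V'$ induces an equivalence $\Map(\mathrm B^2V',C)\to\Map(\mathrm B^2V,C)$ provided that
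\begin{equation}\label{eq:test}
\Map_{E_2}(V',\Omega^2(C,c))\to\Map_{E_2}(V,\Omega^2(C,c))
\end{equation}
is an equivalence for every object $c$ of $C$.

When $C=GY$, the Eckmann--Hilton argument shows that $\Omega^2(C,c)$ underlies a strictly commutative monoid in Kan-enriched $(n-2)$-categories. This is the only property of $Y$ that we need.

\begin{theo}\label{theo:two}
There is a functor $C\to D$ of $(\infty,2)$-categories which is not an equivalence, and which induces an equivalence $\Map(D,GY)\to\Map(C,GY)$ for every $n\geq 2$ and every Kan-enriched $n$-category $Y$. In particular, the strictification of $(\infty,n)$-categories is not conservative for $n\geq 2$.
\end{theo}

\begin{proof}
Let $\Free$ be the free $E_2$-space functor, and let
\[
V=\Free(*)=\coprod_{k\geq0}B\Br_k,
\]
where $\Br_k$ is the braid group on $k$ strands.

By a theorem of Gorin and Lin \cite{GL}, the commutator subgroup $P$ of $\Br_5$ is finitely generated and perfect. Choose generators $g_1,\dots,g_r$ of $P$, and write $g_i=w_i(g_1,\dots,g_r)$, where each word $w_i$ is a product of commutators. Let $A$ be the $2$-complex of the presentation
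\[
\langle x_1,\dots,x_r\mid x_i=w_i(x_1,\dots,x_r)\rangle .
\]
It is acyclic, so its suspension is contractible. The assignment $x_i\mapsto g_i$ defines a map $a\colon A\to B\Br_5\subset V$ which is not null-homotopic. Form the pushout of $E_2$-spaces
\[
V'=V\amalg_{\Free(A)}\Free(*).
\]
Since $a$ becomes null-homotopic in $V'$, the map $V\to V'$ is not an equivalence. Neither is the functor $C=\mathrm B^2V\to D=\mathrm B^2V'$.

Let $E$ be the $E_2$-space of objects of $\Omega^2(GY,c)$. The fiber of \eqref{eq:test} over a map $\varphi\colon V\to E$ is the space of extensions of $\varphi a$ to the cone on $A$. The map $\varphi$ is determined by a point of $E$, which we may represent by an element of the strictly commutative monoid. This element defines a map of commutative monoids from $\mathbb N$. So $\varphi$ factors through $V\to\mathbb N$, and $\varphi a$ is null-homotopic. The fiber is therefore a space of pointed maps from the suspension of $A$ to $E$, and it is contractible.
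\end{proof}

In this example, $C$ is freely generated by one object and one $2$-cell from its identity to itself, and $D$ is obtained from $C$ by attaching finitely many invertible cells. One dimension higher, there is an example with four cells besides the base point.

\begin{theo}\label{theo:three}
There is a non-contractible pointed $(\infty,3)$-category $D$ such that evaluation at the base point $\Map(D,GY)\to(GY)^\simeq$ is an equivalence, for every $n\geq 3$ and every Kan-enriched $n$-category $Y$.
\end{theo}

\begin{proof}
Let $V'$ be the free $E_2$-monoidal $\infty$-category on an object $x$, two morphisms $g\colon\mathbf 1\to x$ and $f\colon x\to\mathbf 1$, and a homotopy $fg\simeq\id_{\mathbf 1}$. Let $D=\mathrm B^2V'$. There is a monoidal functor from $V'$ to sets with the cartesian product which sends $x$ to a set with two elements. So $V'$ and $D$ are not contractible.

By \eqref{eq:test} with $V$ a point, we must show that the space of such data in $\Omega^2(GY,c)$ is contractible. The category of objects and equivalence classes of $1$-morphisms of $\Omega^2(GY,c)$ is equivalent to a strictly commutative monoid in categories. In this monoid we have
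\[
gf=g\otimes f=(\id_x\otimes f)(g\otimes\id_x)=(\id_x\otimes f)(\id_x\otimes g)=\id_x\otimes fg=\id_x .
\]
So $g$ is always an equivalence. The space of equivalences with source $\mathbf 1$ is contractible, and so is the space of left inverses of a given equivalence. The result follows.
\end{proof}

\begin{rem}
The dimension in Theorem \ref{theo:three} cannot be lowered. Suppose that an $(\infty,2)$-category $D$ satisfies its conclusion for all $(\omega,2)$-categories $Y$. The homotopy bicategory of $D$ is equivalent to a strict $2$-category, so the functor from $D$ to it is equivalent to a constant functor. Hence all the cells of $D$ are invertible, and $D$ is an $\infty$-groupoid. Testing against strict $\omega$-groupoids and applying Proposition \ref{prop:conservative}, we see that $D$ is contractible.
\end{rem}

\end{document}
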